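# Static magneto-polarizability of cylindrical nanostructures with interacting electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** For free electrons on a cylinder, numerical work has associated each flux-induced change of the ground state with a jump or a peak of the transverse polarizability. We prove a correspondence of this kind for interacting electrons. On rolled square lattices, for any rotation-invariant interaction and all but finitely many values of its strength, every change of the ground-state angular momentum is a singular point of the polarizability. Nearest-neighbour hopping suffices when the number of sites around the cylinder is an odd prime; otherwise arbitrarily weak further hopping is included. A similar statement holds for carbon nanotubes. On a continuous cylinder the correspondence is one to one at every interaction strength. Finally, for an odd number of spinless electrons on a long tube, an arbitrarily weak Coulomb interaction turns every jump into a linear Stark peak, whose strength we compute.

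## I. Introduction

An electron on a cylinder carries an angular momentum about the axis, and an axial magnetic flux shifts its energy by an amount that depends on this quantum number. Many-electron levels therefore cross as the flux grows. An interaction that respects the rotation symmetry may displace crossings between different angular momenta, but it cannot open a gap at them. The question is whether an electric measurement still detects them.

Fulde and Ovchinnikov [1] proposed the static polarizability as such a probe, using a semi-classical calculation. Pleutin and Ovchinnikov [2,3] then diagonalized free-electron models in a transverse electric field. They observed a one to one correspondence between ground-state crossings and jumps or peaks of the response. For the square lattice, peaks occur only at integer and half-integer flux. They suggested that a sufficiently strong Coulomb interaction might produce peaks elsewhere, and left the interacting problem open.

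Interactions have been treated in particular cases. Ahn and Fulde [4] considered a stack of rings with one electron on each and no hopping between them. Symmetry arguments and small diagonalizations led them to expect peaks for an odd number of rings and jumps for an even number. Pleutin [5] studied the displacement and avoidance of crossings with small clusters and a variational wave function. The response of a single electron on a ring is known in detail [6], and screening in nanotubes has been studied with self-consistent fields [7]. To our knowledge, none of this work excludes that two correlated states exchange places without leaving any trace in the polarizability.

The aim of this paper is to exclude that possibility without approximating the interaction. We treat square lattices in Sec. II, nanotubes in Sec. III and continuous cylinders in Sec. IV. In Sec. V we prove that interactions do create the suggested new peaks, and that no threshold strength is needed.

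Throughout, a function of the flux is called *singular* at a point if it diverges there, or if it or one of its derivatives jumps. Derivatives must be allowed even for free electrons: the response in Ref. [2] is symmetric about half a flux quantum, so it cannot jump at a crossing located there.

## II. Rolled square lattices

Take $N\ge3$ sites around a cylinder of radius $R$ and $M$ sites along it. There are $N_e$ electrons, with or without spin; spin sums are implicit. The flux $\phi$ is measured in flux quanta, and $z=e^{2\pi i\phi/N}$. The Hamiltonian is

$$H=H_0+UV,\qquad H_0=H_R+H_A, \tag{1}$$

$$H_R=-\sum_{1\le r\le N/2}t_r\sum_{n,m}\left(z^r a^\dagger_{n,m}a_{n+r,m}+{\rm h.c.}\right),\qquad H_A=\sum_{n,m,m'}\tau_{mm'}a^\dagger_{n,m}a_{n,m'} .$$

Here $\tau$ is any flux-independent Hermitian matrix. The operator $V$ conserves $N_e$, commutes with the rotation $n\to n+1$, and is Hermitian for real $\phi$. Its matrix elements may be Laurent polynomials in $z$, and it is otherwise arbitrary. Hubbard, Ohno and Coulomb interactions are examples. We assume

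$$t_r\ge0,\qquad \sum_{r\ge2}r^2t_r<t_1,\qquad t_r>0\ \text{ whenever } r<N \text{ divides } N. \tag{2}$$

For prime $N$, such as the value $101$ used in Ref. [2], nearest-neighbour hopping satisfies (2). For every $N$ one may take $t_r=ts^{r-1}$ with $t>0$ and $0<s\le1/7$. The overall sign of $H$ plays no role in this section.

The dipole operator is

$$d=\frac{eR}{2}(\rho+\rho^\dagger),\qquad \rho=\sum_{n,m}e^{2\pi in/N}a^\dagger_{n,m}a_{n,m}. \tag{3}$$

The total angular momentum $K$ is conserved modulo $N$, and $\rho$ raises it by one. Let $E_i$ be the distinct eigenvalues of $H$, with projectors $P_i$ and multiplicities $g_i$. The polarizability of level $i$ is

$$\alpha_i=\frac{2}{g_i}\sum_{j\ne i}\frac{{\rm Tr}(P_i\,d\,P_j\,d)}{E_j-E_i}. \tag{4}$$

We write $\alpha(\phi)$ for that of the lowest level. When this level has a definite $K$, its permanent dipole moment vanishes, and $\alpha$ is the zero-temperature limit of the linear response studied in Ref. [2].

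**Theorem 1.** *Under condition (2), the following holds for all but finitely many real $U$.*

*(i) Except at isolated values of the flux, every level has a definite $K$, and levels with different $K$ have different polarizabilities.*

*(ii) The function $\alpha(\phi)$ is singular at every flux where the angular momentum of the ground state changes. It is analytic wherever the lowest level meets no other level.*

We first solve the free problem. We then show that a failure of (i) would force a fixed nonzero polynomial in $U$ to vanish.

*Free electrons.* Let $c^\dagger_{k,m}=N^{-1/2}\sum_ne^{2\pi ikn/N}a^\dagger_{n,m}$, and let $N_k$ count the electrons with angular momentum $k$. We call the list $\{N_k\}$ a pattern. It fixes $K=\sum_k kN_k$ modulo $N$. We have $H_R=\sum_k\epsilon_kN_k$, where

$$\epsilon_k=\epsilon\big(2\pi(k+\phi)/N\big),\qquad \epsilon(x)=-2\sum_rt_r\cos rx .$$

Write $\rho=\sum_k\rho_k$ with $\rho_k=\sum_mc^\dagger_{k+1,m}c_{k,m}$, and put $\Delta_k=\epsilon_{k+1}-\epsilon_k$. Then

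$$[H_0,\rho_k]=\Delta_k\rho_k,\qquad[\rho_k^\dagger,\rho_k]=N_k-N_{k+1}. \tag{5}$$

Suppose no $\Delta_k$ vanishes. Let $\Psi$ be a normalized eigenvector of $H_0$ with energy $E$ and a definite pattern. The vectors $\rho_k\Psi$ and $\rho_k^\dagger\Psi$ have energies $E\pm\Delta_k$. They are mutually orthogonal, because their patterns differ when $N\ge3$. Hence

$$2\langle\Psi|d\,(H_0-E)^{-1}d|\Psi\rangle=\frac{e^2R^2}{2}\sum_k\frac{N_k-N_{k+1}}{\Delta_k}\equiv\alpha^0[N_k]. \tag{6}$$

This is the perturbative formula of Ref. [2] summed over the axial states. It depends on the pattern alone.

Now let $\delta_k$ be the difference of two distinct patterns, so that $\sum_k\delta_k=0$. We need two facts.

(A) *The function $\sum_k\delta_k\epsilon_k(\phi)$ is not constant.*

Put $Q(X)=\sum_{k=0}^{N-1}\delta_kX^k$ and $\omega=e^{2\pi i/N}$. The coefficient of $z^r$ in this function is $-t_rQ(\omega^r)$. If the function were constant, (2) would give $Q(\omega^r)=0$ for every divisor $r<N$ of $N$. Also $Q(1)=0$. Since $Q$ has integer coefficients, it would be divisible by every cyclotomic factor of $X^N-1$. Its degree is less than $N$, so $Q=0$, a contradiction.

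(B) *The function $\alpha^0[\delta_k]$ of $\phi$ is not identically zero.*

With $\eta=\pi/N$ we have

$$\Delta_k=\Gamma\big(2\pi(k+\tfrac12+\phi)/N\big),\qquad \Gamma(x)=4\sum_rt_r\sin r\eta\,\sin rx .$$

By (2) and the inequality $|\sin rx|\le r|\sin x|$, the ratio $\Gamma(x)/\sin x$ has a positive lower bound. The only real zeros of $\Gamma$ modulo $2\pi$ are therefore $0$ and $\pi$, and both are simple. Put $G_0=\Gamma'(0)>0$, $G_1=-\Gamma'(\pi)>0$ and $s_k=\delta_k-\delta_{k+1}$.

Suppose $\alpha^0[\delta_k]\equiv0$, and take the residue at $\phi=-k-\frac12$. For odd $N$ only one term has a pole there, so $s_k=0$. For even $N$ two terms do, and

$$s_k/G_0=s_{k+N/2}/G_1\quad\text{for all }k. \tag{7}$$

In this case $t_2>0$, so $G_0-G_1=8\sum_{r\ {\rm even}}rt_r\sin r\eta>0$. Applying (7) twice gives $s_k=0$ again. Thus $\delta_k$ is constant, hence zero, a contradiction.

The same argument settles the free nearest-neighbour model of Ref. [2] for every $N$. Let $\delta_k$ be the difference of the mean patterns of two levels whose polarizabilities agree identically. For odd $N$ we again get $\delta_k=0$. For even $N$ we now have $G_0=G_1$, so (7) makes $\delta_k-\delta_{k+N/2}$ constant, hence zero. In both cases $\sum_k\delta_k\epsilon_k\equiv0$. The two levels are then parallel and cannot cross.

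*Interacting electrons.* The spectrum of $H_A$ is finite and independent of $\phi$. By (A) and (B), all but isolated real values of the flux therefore have three properties:

- no $\Delta_k$ vanishes;
- free states with different patterns have different energies;
- different patterns have different values of $\alpha^0$.

We call such a flux regular.

Let $H_K$ be the restriction of $H$ to angular momentum $K$. Its characteristic polynomial is monic, with coefficients in the unique factorization domain $\mathcal A=\mathbb C[z,z^{-1},U]$. Factor it into monic irreducible polynomials. Two different sectors have no common factor, since otherwise they would share an eigenvalue at $U=0$ and a regular flux.

Let $f$ be the product of the distinct irreducible factors from all sectors. Its discriminant $\mathcal D\in\mathcal A$ is not zero. At any real $(\phi,U)$ with $\mathcal D\ne0$, the levels $E_i$ are exactly the roots of $f$. Each level then has a definite angular momentum $K_i$, and $g_i$ is the exponent of the irreducible factor to which it belongs. Moreover,

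$$P_i=\prod_{j\ne i}\frac{H-E_j}{E_i-E_j}.$$

Insert this expression in (4) and form

$$\Pi=\prod_{(i,j):\,K_i\ne K_j}(\alpha_i-\alpha_j), \tag{8}$$

where the product runs over ordered pairs.

This is a rational expression in the roots, with coefficients in $\mathcal A$, whose denominators are products of differences $E_i-E_j$. A permutation of the roots of one irreducible factor preserves the labels $K_i$ and $g_i$ and permutes the $\alpha_i$. It therefore leaves $\Pi$ unchanged. For a large enough integer $p$, the expression $\mathcal D^p\Pi$ is thus a polynomial in the roots, symmetric in those of each factor. By the theorem on symmetric polynomials it belongs to $\mathcal A$.

It remains to show that $\Pi$ is not identically zero. Choose a regular flux at which $\mathcal D$ is not the zero polynomial in $U$. We use Rellich's theorem [8]: the eigenvalues and eigenprojectors of a Hermitian matrix depending analytically on one real parameter can be chosen analytic in that parameter. Hence $E_i(U)$ and $P_i(U)$, defined for small $U>0$, extend analytically to $U=0$. With $K=K_i$, Eq. (4) reads

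$$\alpha_i=\frac{e^2R^2}{2g_i}{\rm Tr}\,P_i\left[\rho^\dagger(H_{K+1}-E_i)^{-1}\rho+\rho\,(H_{K-1}-E_i)^{-1}\rho^\dagger\right]. \tag{9}$$

At a regular flux, $E_i(0)$ is not a free eigenvalue in the sectors $K\pm1$. So (9) is continuous at $U=0$, however degenerate the free level may be within its own sector. All vectors in the range of $P_i(0)$ have the same pattern, and $\alpha_i$ tends to the value (6) for that pattern. Levels with different $K$ have different patterns, and hence different limits. Thus $\Pi\neq0$ for small $U>0$.

We conclude that $\mathcal D^{p+1}\Pi=\sum_lq_l(U)z^l$ is a nonzero element of $\mathcal A$. The polynomials $q_l$ have finitely many common zeros, and these are the only couplings we exclude. For any other $U$, both $\mathcal D$ and $\Pi$ are nonzero except at finitely many $z$. This proves (i).

For (ii), fix such a $U$ and apply Rellich's theorem in $\phi$. Near any real $\phi_c$ the levels and their projectors are analytic. Each branch has a fixed $K$, and each $\alpha_i$ is meromorphic. If the lowest level is isolated at $\phi_c$, no denominator in (4) vanishes and $\alpha$ is analytic.

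Suppose instead that the lowest level is $i$ on the left of $\phi_c$ and $j$ on the right, with $K_i\ne K_j$. If $\alpha_i$ or $\alpha_j$ has a pole at $\phi_c$, then $\alpha$ diverges. Otherwise both are analytic, and by (i) they are different functions. One of their Taylor coefficients differs, so the corresponding derivative of $\alpha$ jumps. This completes the proof.

## III. Armchair and zig-zag carbon nanotubes

Because $V$ was allowed to depend on the flux, it can contain the whole Hamiltonian of another lattice. Consider a finite open armchair tube $(N,N)$ or zig-zag tube $(N,0)$, cut so as to keep its $N$-fold rotation axis. Chiral tubes whose indices have a common divisor $N\ge3$ are also covered.

Label the atoms by $(n,m)$, where $m$ numbers the orbits of the rotation. Their polar angles are $2\pi n/N+\gamma_m$. Let $H_T$ contain the hopping on the honeycomb lattice, including further neighbours if desired, and any rotation-invariant density interaction of any strength.

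Multiplying the orbitals by phases $e^{\pm i\phi\gamma_m}$ turns every Peierls factor into an integer power of $z$. This gauge transformation leaves $d$ and $H_R$ unchanged. The dipole operator has the form (3), now with

$$\rho_k=\sum_me^{i\gamma_m}c^\dagger_{k+1,m}c_{k,m}.$$

The relations (5) still hold for $H_0=H_R$, so the proof of Theorem 1 applies with $H_A=0$ and $V=H_T$. Since $H_T+\lambda H_R=\lambda(H_R+\lambda^{-1}H_T)$, we obtain the following.

**Corollary.** *Let $H_R$ satisfy (2). At any filling, the conclusions of Theorem 1 hold for $H_T+\lambda H_R$ for all but finitely many $\lambda>0$, and in particular for all sufficiently small $\lambda>0$.*

For a zig-zag tube with $N$ an odd prime, $H_R$ can be chosen as the second-neighbour hopping along the circumference, which is present in real tubes. The corollary makes no statement at $\lambda=0$.

## IV. Continuous cylinders

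For a parabolic band, both the exceptional couplings and the restriction on the type of crossing disappear. Let the electrons have coordinates $(\theta_j,y_j)$ on a finite cylinder with hard ends. In units of $\hbar^2/2m^*R^2$,

$$H(\phi)=\sum_j(\ell_j+\phi)^2+W=H(0)+2\phi\hat K+N_e\phi^2, \tag{10}$$

where $\ell_j=-i\partial/\partial\theta_j$ and $\hat K=\sum_j\ell_j$. The operator $W$ contains the axial kinetic energy, a bounded axial potential, and a rotation-invariant pair potential. The latter may be bounded or of Coulomb form, with any strength. Such potentials are form-bounded by the kinetic energy with relative bound zero. The spectrum is therefore discrete, and the form domain is the Sobolev space $H^1_0$. The dipole operator is given by (3) with $\rho=\sum_je^{i\theta_j}$.

**Theorem 2.** *The singular points of $\alpha(\phi)$ are exactly the points where the lowest level meets another level. Between two consecutive such points, $\alpha$ is strictly convex. Its restriction to this interval determines the energies and dipole strengths of all levels that are dipole-coupled to the ground state of the interval.*

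Let $E_K$ be the lowest eigenvalue of $H(0)$ in sector $K\in\mathbb Z$. The form bound gives $E_K\ge K^2/2N_e-C$ for some constant $C$. Thus the ground-state energy minus $N_e\phi^2$ is locally the minimum of finitely many straight lines $E_K+2K\phi$. Levels within one sector are parallel. Consequently the lowest level meets another one precisely at the corners of this minimum, and $K$ changes at each corner. We call the intervals between corners plateaus.

By (10) the eigenvectors do not depend on $\phi$. This is Larmor's theorem, which was also used in Ref. [4]. On the plateau with angular momentum $K$ we therefore have $\alpha=\frac12e^2R^2F_K$, where

$$F_K(\phi)=\sum_\nu\frac{w^+_\nu}{\omega^+_\nu+2\phi}+\sum_\nu\frac{w^-_\nu}{\omega^-_\nu-2\phi}. \tag{11}$$

Here $E_K+\omega^\pm_\nu$ are the levels of $H(0)$ in the sectors $K\pm1$. The numbers $w^+_\nu$ and $w^-_\nu$ are the weights of $\rho\Psi$ and $\rho^\dagger\Psi$ in these levels, averaged over an orthonormal basis of ground states $\Psi$. The weights are summable, so $F_K$ is meromorphic in the whole plane.

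We need the first three moments

$$\sigma_l=\sum_\nu w_\nu^+(\omega^+_\nu)^l-\sum_\nu w^-_\nu(-\omega^-_\nu)^l,\qquad l=0,1,2 .$$

Put $J=\sum_je^{i\theta_j}(2\ell_j+1)$. Multiplication by $\rho$ preserves the form domain, and integration by parts gives

$$(H(0)-E_K)\rho\Psi=J\Psi,\qquad (H(0)-E_K)\rho^\dagger\Psi=-J^\dagger\Psi .$$

The right-hand sides are square integrable, so the three moments converge absolutely. They are

$$\sigma_0=\langle[\rho^\dagger,\rho]\rangle=0,\qquad\sigma_1=\langle[\rho^\dagger,J]\rangle=2N_e,$$

$$\sigma_2=\|J\Psi\|^2-\|J^\dagger\Psi\|^2=\sum_j\big\langle(2\ell_j+1)^2-(2\ell_j-1)^2\big\rangle=8K. \tag{12}$$

The last identity is immediate for smooth functions and extends by continuity in the $H^1$ norm. It is of the type used by Zambelli and Stringari [9] for the quadrupole modes of a rotating condensate.

Every term of (11) has the form $\pm w/(x+\zeta)$, with $x$ real and $\zeta=2\phi$. We expand it as

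$$\frac1{x+\zeta}=\frac1\zeta-\frac x{\zeta^2}+\frac{x^2}{\zeta^3}-\frac{x^2}{\zeta^3}\,\frac{x}{x+\zeta}.$$

For imaginary $\zeta$, the factor $x/(x+\zeta)$ has modulus at most one and tends to zero as $|\zeta|\to\infty$. Dominated convergence gives

$$F_K(\phi)=-\frac{N_e}{2\phi^2}+\frac{K}{\phi^3}+o(|\phi|^{-3}),\qquad\phi\to i\infty. \tag{13}$$

Hence $F_K$ and $F_{K'}$ are different meromorphic functions whenever $K\ne K'$. As in Sec. II, $\alpha$ is singular at every corner.

Inside a plateau all denominators in (11) are positive. So $F_K$ is analytic there, and it is strictly convex because $\sigma_1\ne0$. The poles of the first sum lie on the left of the plateau and those of the second on its right, so no cancellation occurs. Analytic continuation from the plateau therefore recovers every $\omega^\pm_\nu$ of nonzero weight, together with that weight. This proves Theorem 2.

Ref. [2] related the curvature of the plateaus to the persistent current. Eq. (13) makes this precise: the shape of a plateau fixes $K$, and with it the current $-2(K+N_e\phi)$. These are uniqueness statements. Analytic continuation of noisy data is ill-conditioned.

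## V. Perturbative results

We now determine the nature of the singularities for a dilute Coulomb system. We return to the square lattice with spinless electrons and any $N\geq3$. The hopping is between nearest neighbours only, with amplitude $-t<0$ around the cylinder and $-t_p<0$ along it. The operator $V$ is the sum of the inverse distances between electrons, lengths being measured in axial lattice constants.

With $L=M+1$, the one-electron levels are $\epsilon_k+\lambda_q$, and the axial energies and wave functions are

$$\lambda_q=-2t_p\cos\frac{\pi q}{L},\qquad u_q(m)=\sqrt{\frac2L}\,\sin\frac{\pi qm}{L}.$$

**Theorem 3.** *Fix $N$, $N_e$, $R$, $t$ and $t_p$. For every sufficiently large $L$ there is $U_0>0$ such that, for $0<|U|<U_0$, the ground state has exactly $N_e$ crossings $\phi_b(U)$ in $0<\phi<1$.*

*(i) If $N_e$ is odd, each crossing gives a linear Stark peak: $\alpha\simeq C_b/|\phi-\phi_b(U)|$ with $C_b>0$.*

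*(ii) If $N_e$ is even, each crossing gives a finite, nonzero jump.*

For $U=0$ and odd $N_e$, only the crossing at $\phi=\frac12$ gives a peak. The other $N_e-1$ peaks are created by the interaction.

*Position of the crossings.* For large $L$ and $0\le\phi\le1$, the free ground state uses only $k=0$ and $k=-1$. The difference

$$\Delta_{-1}=\epsilon_0-\epsilon_{-1}=4t\sin\frac\pi N\,\sin\frac{2\pi(\phi-\frac12)}N$$

increases with $\phi$, so the electrons pass from $k=0$ to $k=-1$ one at a time. At the $b$-th crossing the level $(k,q)=(0,a)$ is emptied and $(-1,b)$ is filled, where

$$a=N_e+1-b,\qquad\Delta_{-1}(\phi_b)=\lambda_b-\lambda_a. \tag{14}$$

Let $F$ be the Slater determinant of the levels $(0,q<a)$ and $(-1,q<b)$. The two ground states at the crossing are $A_0$ and $B_0$, obtained by adding to $F$ the levels $(0,a)$ and $(-1,b)$ respectively. All other states lie strictly higher. As $L\to\infty$, $\phi_b$ tends to $\frac12$, and $\Delta_0$ and $\Delta_{-2}$ stay bounded away from zero.

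The angular momenta of $A_0$ and $B_0$ differ by one, and their energies cross with different slopes. By the implicit function theorem, the crossing continues for small $U$ to a point $\phi_b(U)$, with exact eigenstates $A$ and $B$. Elsewhere the gap stays open by continuity. Near the crossing,

$$\alpha=\frac{e^2R^2}{2}\,\frac{|\mu_b(U)|^2}{|E_A-E_B|}+O(1),\qquad\mu_b(U)=\langle A|\rho|B\rangle\big|_{\phi=\phi_b(U)}. \tag{15}$$

*Even number of electrons.* We use the mirror $m\to L-m$, following Ref. [4]. The states $A$ and $B$ have relative parity $(-1)^{a-b}=(-1)^{N_e+1}$, while $\rho$ is even. For even $N_e$, the element $\langle A|\rho|B\rangle$ therefore vanishes identically near the crossing. The one-sided limits of $\alpha$ are then finite and continuous in $U$. By (6), their difference at $U=0$ is

$$\frac{e^2R^2}{2}\left(\frac2{\Delta_{-1}}-\frac1{\Delta_0}-\frac1{\Delta_{-2}}\right).$$

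This is nonzero for large $L$, because $\Delta_{-1}$ is of order $L^{-2}$. Part (ii) follows.

*Odd number of electrons.* For $a=b$ we have $|\mu_b|=1+O(U)$. Suppose now that $a\ne b$. Then $\phi_b\ne\frac12$, and no $\Delta_k$ vanishes. By (5), the operator $S=\sum_k\rho_k/\Delta_k$ satisfies $[H_0,S]=\rho$. Since $E_A=E_B$ at the crossing, we obtain the exact relation

$$\mu_b(U)=-U\langle A|[V,S]|B\rangle. \tag{16}$$

To first order in $U$ we need only the numbers $m_k=\langle A_0|[V,\rho_k]|B_0\rangle$. They vanish unless $k=0,-1,-2$, because otherwise both $\rho_kB_0$ and $\rho_k^\dagger A_0$ are zero. Their sum vanishes because $[V,\rho]=0$.

The elements $m_0$ and $m_{-2}$ involve only the first angular harmonic of the potential. For an axial distance $r\ge1$ it is

$$v(r)=\frac1N\sum_n\frac{\cos(2\pi n/N)}{\sqrt{r^2+2R^2[1-\cos(2\pi n/N)]}}=\frac{R^2}{2r^3}+O(r^{-5}). \tag{17}$$

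Define

$$(ij|kl)=\sum_{m\neq m'}u_i(m)u_j(m)\,v(|m-m'|)\,u_k(m')u_l(m'),$$

$$X_q=(ab|qq)-(aq|qb),\qquad Y_c=\sum_{q<c}X_q .$$

Terms with $m=m'$ would cancel in $X_q$. Note also that $X_a=X_b=0$.

The commutator $[V,\rho_k]$ is a two-body operator, and $A_0$ and $B_0$ differ in one orbital. Hence $m_k$ is a sum of direct minus exchange terms over the electrons of $F$.

- For $k=0$ only $V\rho_0$ contributes. An electron $(0,q)$ is raised to $(1,q)$, and the pair $(-1,b),(1,q)$ scatters to $(0,a),(0,q)$. This gives $X_q$ for each $q<a$.
- For $k=-2$ only $-\rho_{-2}V$ contributes. The pair $(-1,b),(-1,q)$ scatters to $(0,a),(-2,q)$, and the second electron is raised back. This gives $-X_q$ for each $q<b$.

Thus $m_0=Y_a$, $m_{-2}=-Y_b$ and $m_{-1}=Y_b-Y_a$. Using (14), we find

$$\mu_b'(0)=-\frac{Y_a-Y_b}{\lambda_a-\lambda_b}-\frac{Y_a}{\Delta_0}+\frac{Y_b}{\Delta_{-2}}. \tag{18}$$

To evaluate this for a long tube, put $\Omega_{qa}(m,r)=u_q(m+r)u_a(m)-u_q(m)u_a(m+r)$. Symmetrizing in $m$ and $m'$ gives

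$$X_q=\sum_{r=1}^{M-1}v(r)\sum_{m=1}^{M-r}\Omega_{qa}(m,r)\,\Omega_{qb}(m,r).$$

Taylor's formula gives, uniformly in $m$ and $r$,

$$\Omega_{qa}=\frac{2\pi r}{L^2}\left[h_{qa}\!\left(\frac{\pi m}L\right)+O\!\left(\frac rL\right)\right],$$

$$h_{qa}(x)=\tfrac12\big[(a+q)\sin(a-q)x-(a-q)\sin(a+q)x\big].$$

The sum over $m$ is a Riemann sum. It equals $4\pi r^2L^{-3}I_q+O(r^3L^{-4})$, where $I_q=\int_0^\pi h_{qa}h_{qb}\,dx$. With (17) we obtain

$$X_q=\frac{2\pi R^2}{L^3}\big[I_q\ln L+O(1)\big]. \tag{19}$$

The last two terms of (18) are therefore $O(L^{-3}\ln L)$. The first is symmetric in $a$ and $b$, so we may take $a>b$. The difference $a-b$ is even.

For $b<q<a$, orthogonality of the sines leaves at most two nonzero $I_q$. The value $q=(a+b)/2$ gives $-\frac\pi{32}(3a+b)(a+3b)$. If $a>3b$, the value $q=(a-b)/2$ also lies in the range and gives $\frac\pi{32}(3a-b)(a-3b)$. Their sum is $-\frac\pi{32}c_{ab}$, with

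$$c_{ab}=\min\{(3a+b)(a+3b),\;20ab\}>0 .$$

Finally, $\lambda_a-\lambda_b=\pi^2t_p(a^2-b^2)L^{-2}+O(L^{-4})$, so that

$$\mu_b'(0)=\frac{R^2c_{ab}}{16\,t_p\,|a^2-b^2|}\;\frac{\ln L+O(1)}{L}. \tag{20}$$

This is nonzero for large $L$. Hence $\mu_b(U)\ne0$ for small nonzero $U$, and (15) proves part (i).

The odd-even alternation resembles that of Ref. [4], but the setting differs. There, each electron is confined to its own ring. Here the electrons move along the tube, and the free-electron rule that conserves $q$ forbids the peaks away from $\phi=\frac12$. Eq. (20) shows that the interaction lifts this rule at first order, so the strength $C_b$ of a new peak is proportional to $U^2$ at weak coupling.

## VI. Conclusions

The relation between level crossings and singularities of the magneto-polarizability does not depend on a one-electron picture. On lattices satisfying (2), every change of the ground-state angular momentum is visible for all but finitely many interaction strengths. On a continuous cylinder every crossing is visible at every strength, and a single plateau determines the dipole-active spectrum.

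Interactions do change the kind of singularity. For an odd number of spinless electrons on a long tube, any sufficiently weak Coulomb coupling replaces the jumps by peaks at flux values other than $0$, $\frac12$ and $1$. The relative variation $[\alpha(\phi)-\alpha(0)]/\alpha(0)$, which Ref. [2] expected to be insensitive to screening, can thus be altered by the interaction in a qualitative way.

Three questions remain open. (i) We have not shown that the finite exceptional sets in Theorem 1 and its corollary are empty. (ii) For interacting electrons with strictly nearest-neighbour hopping, Theorem 1 does not cover composite $N$ or the honeycomb lattice. (iii) On a lattice, levels with the same $K$ may cross because of another symmetry, such as spin, and Theorem 1 does not decide whether those crossings are visible.
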